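\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Uniform stability of the unique continuation for discretized wave equations in the optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a logarithmic stability estimate for discretized waves observed on an arbitrary open set, with constants independent of the mesh size $h$. It holds in every dimension, for Lipschitz coefficients, and for every time larger than the uniqueness time of the continuous equation. No geometric control condition is assumed. For finite differences the estimate covers frequencies up to $c/h$, which is the optimal order. For finite elements on arbitrary shape-regular meshes of a convex polytope it covers frequencies up to $ch^{-4/5}$. We apply the result to the cost of numerical controls and to the fully discrete leapfrog scheme.
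\end{abstract}

\paragraph{Keywords:} wave equation, discrete unique continuation, stability, finite differences, finite elements, cost of control.
\paragraph{Mathematics Subject Classification 2020.} Primary: 35B60, 35L05, 93B07. Secondary: 65M06, 65M60, 93B05.

\section{Introduction}

We consider the wave equation
\begin{equation}\label{wave}
\p_t^2u+Au=0,\qquad A=-\rho(x)^{-1}\operatorname{div}\big(a(x)\nabla\big),
\end{equation}
on a space $X$ which is either a torus or a closed convex polytope in $\R^d$. In the second case we impose the Dirichlet condition. The density $\rho>0$ and the real symmetric positive definite matrix $a$ are Lipschitz on $X$. A discretization in space with mesh size $h$ replaces \eqref{wave} by
\begin{equation}\label{dwave}
u''+A_hu=0,
\end{equation}
where $A_h\ge0$ is a self-adjoint operator on a finite dimensional space $V_h$.

Let $\omega\subset X$ be open and let $L$ be the largest travel time from a point of $X$ to $\omega$. By Tataru's theorem \cite{T} (see also \cite{H,RZ}), a solution of \eqref{wave} is determined by its values on $(-T,T)\times\omega$ if $T>L$. This is false if $T<L$. Logarithmic stability was proved by Lebeau \cite{Le} in the analytic case, and by Robbiano \cite{Ro} for large $T$. For all $T>L$, Bosi, Kurylev and Lassas \cite{BKL} obtained interior estimates with any power of the logarithm smaller than one. Laurent and L\'eautaud \cite{LL} obtained the optimal power one, up to the boundary, in the smooth case.

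For \eqref{dwave} the situation is different. Even uniqueness can fail at frequencies of order $1/h$, and the question is which estimates hold uniformly in $h$. When the continuous equation is exactly observable, uniform observability can be restored by filtering the high frequencies; see \cite{IZ,Z1} for uniform grids and \cite{E,M} for general finite element meshes. This requires that every ray meets $\omega$. Discrete unique continuation and irregular meshes are among the open directions discussed in the surveys \cite{Z2,EZ}.

Less is known for an arbitrary $\omega$. Boyer, Hubert and Le Rousseau \cite{BHL} proved Carleman estimates for elliptic finite difference operators. The closest work on waves is by Baudouin, Ervedoza and Osses \cite{BEO}. They combine elliptic estimates of this kind with a Gaussian transform in time, and obtain logarithmic stability for an inverse problem for the five-point scheme on a square, for sufficiently large $T$. To our knowledge, no uniform estimate from an arbitrary open set was known in the optimal time for $d\ge2$, and none was known in any time for unstructured meshes. Inserting the consistency error into the continuous estimate is not enough. That error is a power of $h$, so it only gives information on frequencies of order $\ln(1/h)$.

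In this paper we prove the discrete estimate in the optimal time and with the optimal logarithm, for both types of scheme.

As in \cite{BKL,LL}, we propagate only the exponential smallness of the low temporal frequencies, and we estimate the high frequencies once, at the end. Our local step is different and uses no pseudoconvex weight. We study the exponential growth rate of the Gaussian transform of $u$, which is subharmonic in complex time. Suppose that smallness stops at a hypersurface. The subharmonic argument behind Kashiwara's watermelon theorem (see \cite{S}) then shows that the growth rate touches a weight which is harmonic in complex time. At the contact point a single commutator shows that the hypersurface is characteristic. From the scheme we need only a rough bound for the skew-symmetric part of the conjugated operator.

In Section \ref{sec2} we prove Theorems \ref{main} and \ref{log}. Section \ref{sec3} treats control, time discretization and optimality. The Appendix contains the two estimates which depend on the scheme.

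\medskip
We work under the following assumptions.

\paragraph{Assumption A1 (finite differences).}
Let $X=\R^d/(2\Z)^d$, let $1/h$ be an integer, and let $V_h$ be the space of complex functions on the grid $h\Z^d/(2\Z)^d$. Let $\cE\subset\Z^d\setminus\{0\}$ be a finite set of pairwise non-parallel vectors which contains the standard basis $e_1,\dots,e_d$. Assume that $a=\sum_{e\in\cE}a_e\,e\otimes e$, with Lipschitz functions $a_e\ge0$ and $a_{e_j}>0$. With $a_{-e}=a_e$ and $S_ew(x)=w(x+he)$, set
\[
A_hw=\frac1{\rho h^2}\sum_{e\in\pm\cE}a_e\big(x+\tfrac{he}2\big)(w-S_ew),\qquad
\langle w,w'\rangle=h^d\sum_x\rho\,w\overline{w'},\qquad \mu_h=h^{-1}.
\]
For $\cE=\{e_1,\dots,e_d\}$ this includes the Dirichlet problem on the unit cube, by odd reflection of the solution and even reflection of the coefficients.

\paragraph{Assumption A2 (finite elements).}
Let $X$ be a compact convex polytope with interior $\Omega$. Consider a shape-regular family of conforming simplicial meshes of $X$, with elements of diameter at most $h$. Let $V_h\subset H^1_0(\Omega)$ be the Lagrange space of a fixed degree $p\ge1$. For $w,w'\in V_h$ set
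\[
\langle w,w'\rangle=\int_\Omega\rho\,w\overline{w'}\,dx,\qquad
\langle A_hw,w'\rangle=\int_\Omega a\nabla w\cdot\nabla\overline{w'}\,dx,\qquad \mu_h=h^{-4/5}.
\]

\paragraph{Assumption A3.}
The set $\omega$ is a nonempty open subset of the interior of $X$, and
\[
T>L:=\max_{x\in X}\dist_g(x,\omega).
\]
Here $\dist_g$ is the length distance in $X$ of the metric $g=\rho\,a^{-1}$.

\medskip
We write $\|w\|_O$ for the norm of $w$ when the sum or the integral is restricted to $O\subset X$. For a solution of \eqref{dwave} and $j=0,1$ we put
\[
E_j(u;t)^2=\|(1+A_h)^{j/2}u(t)\|^2+\|(1+A_h)^{(j-1)/2}u'(t)\|^2,\qquad E_j(u)=E_j(u;0).
\]
Thus $E_1$ and $E_0$ are the discrete norms of $H^1\times L^2$ and $L^2\times H^{-1}$. We also set
\[
\|u\|_{\rm obs}^2=\int_{-T}^T\|u(t)\|_\omega^2\,dt,
\]
and denote by $\Pi_\mu$ the spectral projector of $A_h$ on $[0,\mu^2]$. Our main results are the following.

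\begin{theorem}\label{main}
Assume A1 or A2, and A3. There are $C,\kappa,c,h_0>0$ such that, for all $h\le h_0$, all $1\le\mu\le c\mu_h$ and all solutions of \eqref{dwave},
\begin{equation}\label{mainest}
E_0(\Pi_\mu u)\le Ce^{\kappa\mu}\|u\|_{\rm obs}+e^{-\mu}E_0(u).
\end{equation}
\end{theorem}

\begin{theorem}\label{log}
Under the same assumptions there are $C,h_0>0$ such that, for $h\le h_0$, every nonzero solution of \eqref{dwave} satisfies
\begin{equation}\label{logest}
E_0(u)\le C\left(\frac1{\ln\big(e+E_1(u)/\|u\|_{\rm obs}\big)}+\frac1{\mu_h}\right)E_1(u).
\end{equation}
\end{theorem}

The solutions in these theorems are not filtered. The time, the logarithm and, under A1, the order of $\mu_h$ are optimal; see Remark \ref{opt}. We do not claim optimality of the exponent $4/5$ under A2. The proof is by contradiction and does not give numerical values for the constants.

\section{Global stability}\label{sec2}

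\noindent{\bf Notations.}
Complex time is $z=t+is$. We write $(\xi,\xi')_g=\rho^{-1}a\xi\cdot\xi'$ and $|\xi|_g^2=(\xi,\xi)_g$. A smooth real function $\theta$ is \emph{admissible} at $x_0\in X$ if either $x_0\notin\p X$, or $a\nabla\theta\cdot\nu$ has a positive lower bound on the faces of $\p X$ near $x_0$. Here $\nu$ is the outer normal, and $\p X=\emptyset$ under A1.

For $\tau\ge1$ the Gaussian transform is
\[
G_\tau f(z)=\Big(\frac\tau{2\pi}\Big)^{1/2}\int_\R e^{-\tau(z-t')^2/2}f(t')\,dt'.
\]
It satisfies $G_\tau=G_\gamma G_{\tau'}$ when $1/\tau=1/\gamma+1/\tau'$. Suppose that $\|f(t')\|\le C(1+|t'|)$. Splitting the integral at $|t'-t|=\delta$, we get
\begin{equation}\label{split}
\|G_\tau f(z)\|_O\le e^{\tau s^2/2}\bigg[\tau^{1/4}\Big(\int_{t-\delta}^{t+\delta}\|f(t')\|_O^2\,dt'\Big)^{1/2}+C(1+|t|)e^{-\tau\delta^2/2}\bigg]
\end{equation}
for all $\delta\ge0$. A solution of \eqref{dwave} satisfies $\|u(t)\|\le C(1+|t|)E_0(u)$ with an absolute constant. Its transform is
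\begin{equation}\label{func}
G_\tau u(z)=e^{-A_h/2\tau}u(z),
\end{equation}
which is again an entire solution of \eqref{dwave}.

\begin{definition}
Let $\tau_n\to\infty$ and $\tau_n/\mu_{h_n}\to0$. Let $U_n:\C\to V_{h_n}$ be entire solutions of \eqref{dwave} such that $\tau_n^{-1}\ln\|U_n(z)\|$ is locally bounded above, uniformly in $n$. The \emph{growth function} $\Phi(z,x)$ of $(U_n,\tau_n)$ is the infimum of the numbers $b$ for which there are neighbourhoods $Z$ of $z$ and $O$ of $x$ with
\[
\sup_{z'\in Z}\|U_n(z')\|_O\le e^{b\tau_n}\quad\text{for all large }n.
\]
\end{definition}

A growth function is upper semicontinuous on $\C\times X$. Suppose that $\varphi$ is continuous and $\Phi<\varphi$ on a compact set $Z\times Y$. A finite covering and Cauchy's inequalities give $c>0$ such that
\begin{equation}\label{small}
\sup_{z\in Z}\big\|e^{-\tau_n\varphi(z,\cdot)}\p_z^jU_n(z)\big\|_Y\le e^{-c\tau_n},\qquad j=0,1,2,\quad n\text{ large}.
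\end{equation}
Moreover, $\Phi(\cdot,x)$ is subharmonic or identically $-\infty$. Indeed, let $\Phi(\cdot,x)<\Re q$ on a circle, with $q$ a polynomial. For some neighbourhood $O$ of $x$ and large $n$ we have $\|e^{-\tau_nq}U_n\|_O\le1$ on the circle. The maximum principle gives the same bound in the disc, so $\Phi(\cdot,x)\le\Re q$ there.

\subsection{Contact points of growth functions}

The next lemma is the core of the proof.

\begin{lemma}\label{contact}
Let $\theta,\psi\in C^\infty(X)$ be real, let $\alpha\in\{0,1\}$, $z_0\in\R$ and $x_0\in X$, and put
\[
\varphi_0(z,x)=t\,\theta(x)+\psi(x)-\frac\alpha2\Re z^2.
\]
Assume that $\varphi_0(z_0,\cdot)$ is admissible at $x_0$. Assume also that for every $\eta>0$ there is a growth function $\Phi$ such that
\[
\Phi\le\varphi_0+\eta|z-z_0|^2\quad\text{near }(z_0,x_0),\qquad\Phi(z_0,x_0)=\varphi_0(z_0,x_0).
\]
Then
\begin{equation}\label{char}
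\alpha\big(z_0-\theta(x_0)\big)=(\nabla_x\varphi_0,\nabla\theta)_g\quad\text{at }(z_0,x_0).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1]$. We omit the index $n$, which is always taken large. The constants $C$ are independent of $\eta$ and $n$, while $C_\eta$ and $o(\cdot)$ may depend on $\eta$. Note that $\tau h\to0$.

\emph{Step 1. Localization.}
We add to $\psi$ a fixed smooth function equal to $|x-x_0|^2$ near $x_0$. This affects neither the admissibility nor \eqref{char}. Using the hypothesis with $\eta/2$, we then have $\Phi<\varphi_0+\eta|z-z_0|^2$ in a punctured neighbourhood of $(z_0,x_0)$.

Choose a small closed disc $D$ centred at $z_0$. Choose a smooth $\psi_1(x)\ge0$ which vanishes near $x_0$ and is so large elsewhere that
\[
\varphi=\varphi_0+\eta|z-z_0|^2+\psi_1
\]
satisfies $\Phi<\varphi$ on $(D\times X)\setminus\{(z_0,x_0)\}$. Let $\chi(z)$ be a cut-off supported in the interior of $D$ and equal to one near $z_0$. Put
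\[
v_j=\chi e^{-\tau\varphi}\p_z^jU,\qquad v=v_0.
\]
In the rest of this proof, norms and scalar products include integration in $z$.

If we had $\|v\|\le e^{-c\tau}$ for some $c>0$ and all large $n$, the mean value inequality would give $\Phi(z_0,x_0)<\varphi(z_0,x_0)$. Hence we can pass to a subsequence on which $\|v\|\ge e^{-o(\tau)}$. Every exponentially small quantity is then $o(\|v\|)$. In particular, by \eqref{small}, the probability measures defined by $|v|^2/\|v\|^2$ converge to the Dirac mass at $(z_0,x_0)$.

Set
\[
\zeta=2\p_z\varphi=\theta-\alpha z+2\eta\,\overline{(z-z_0)},\qquad B=\p_z-\tfrac\tau2\zeta .
\]
Then $B^*=-e^{-\tau\varphi}\p_{\bar z}e^{\tau\varphi}$ and $[B^*,B]=2\eta\tau$. Thus, for $w$ smooth and compactly supported in $z$,
\begin{equation}\label{fock}
\|Bw\|^2=\|B^*w\|^2+2\eta\tau\|w\|^2.
\end{equation}
Both $B^*v_j$ and $v_{j+1}-(B+\tau\zeta)v_j$ contain a derivative of $\chi$, so they are exponentially small by \eqref{small}. Applying \eqref{fock} to $v_0$ and $v_1$, we find
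\begin{equation}\label{v2}
\|v_2-\tau^2\zeta^2v\|\le C\tau^{3/2}\|v\|.
\end{equation}

\emph{Step 2. A spatial equation.}
Let $\cA=A_h$ under A1, and let $\cA=A$, acting on $H^2\cap H_0^1(\Omega)$, under A2. Put
\[
\cA_\varphi=e^{-\tau\varphi}\cA e^{\tau\varphi},\qquad P=\cA_\varphi+\tau^2\zeta^2.
\]
We construct $\tilde v$ such that
\begin{equation}\label{three}
\|\tilde v-v\|=o(\|v\|),\qquad\|B^*\tilde v\|=o(\|v\|),\qquad\|P\tilde v\|\le C\tau^{3/2}\|v\|.
\end{equation}
Under A1 we have $\cA_\varphi v=-v_2$, so by \eqref{v2} we can take $\tilde v=v$.

Under A2, let $\Lambda$ be given by Lemma \ref{fem} for the weights $-\varphi(z,\cdot)$, $z\in D$, and define
\[
\tilde U=(A+\Lambda\tau^2)^{-1}(\Lambda\tau^2U-\p_z^2U),\qquad\tilde v=\chi e^{-\tau\varphi}\tilde U.
\]
By \eqref{dwave}, $U(z)$ is the Galerkin approximation of $\tilde U(z)$ for the operator $A+\Lambda\tau^2$. Lemma \ref{fem} and \eqref{v2} therefore give
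\[
\|\tilde v-v\|\le C_\eta h^2\|\Lambda\tau^2v-v_2\|\le C_\eta h^2\tau^2\|v\|.
\]
Since $\tilde U$ is entire, $B^*\tilde v=-(\p_{\bar z}\chi)e^{-\tau\varphi}\tilde U$. This is exponentially small by \eqref{small} and Lemma \ref{fem}. Finally,
\[
P\tilde v=\tau^2(\Lambda-\zeta^2)(v-\tilde v)+(\tau^2\zeta^2v-v_2).
\]
The condition $\tau=o(h^{-4/5})$ means that $h^2\tau^4=o(\tau^{3/2})$. This proves \eqref{three}.

Now let $\chi_1(x)$ be a cut-off equal to one near $x_0$ and supported in the interior of $\{\psi_1=0\}$. If $D$ and this support are small, then $a\nabla_x\varphi\cdot\nu\ge0$ on $D\times(\p X\cap\operatorname{supp}\chi_1)$. Put $w=\chi_1\tilde v$. By Lemma \ref{skew}(a),
\[
\|[P,\chi_1]\tilde v\|\le C_\eta\tau\|v\|=o(\tau^{3/2})\|v\|.
\]
Hence \eqref{three} holds with $w$ in place of $\tilde v$, with $C$ still independent of $\eta$.

\emph{Step 3. The commutator.}
The skew-symmetric part of $P$ is
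\[
M=K+i\tau^2\Im\zeta^2,\qquad K=\tfrac12(\cA_\varphi-\cA_{-\varphi}).
\]
As $\psi_1=0$ near the support of $w$, we can apply Lemma \ref{skew} for each $z$ with constants independent of $\eta$. It gives
\[
\|w\|_{1,\tau}\le C\tau\|v\|,\qquad\|Mw\|\le C\tau^{3/2}\|v\|.
\]
Together with \eqref{fock} this implies
\begin{equation}\label{upper}
|\langle[B,M]w,w\rangle|=|\langle Mw,B^*w\rangle+\langle Bw,Mw\rangle|\le\big(C\sqrt\eta+o(1)\big)\tau^2\|v\|^2.
\end{equation}

We now compute the commutator. Since $\zeta-\theta$ does not depend on $x$,
\[
[B,M]=\frac\tau4[\cA_\varphi+\cA_{-\varphi},\theta]-\frac\tau2[\theta,K]-\tau^2(\alpha\zeta+2\eta\bar\zeta).
\]
The first term is skew-symmetric, and the second is given by Lemma \ref{skew}(c). Using the concentration of $v$ at $(z_0,x_0)$, we obtain
\[
\Re\langle[B,M]w,w\rangle=\tau^2\Big(\alpha(z_0-\theta)-(\nabla_x\varphi_0,\nabla\theta)_g+O(\eta)+o(1)\Big)\|v\|^2,
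\]
where the functions are evaluated at $(z_0,x_0)$. By \eqref{upper}, the two sides of \eqref{char} differ by at most $C\sqrt\eta$. We conclude by letting $\eta\to0$.
\end{proof}

\subsection{Propagation of low frequency smallness}

\paragraph{Assumption A4.}
The $u_n$ are solutions of \eqref{dwave} with $h=h_n$ and $E_0(u_n)=1$. The numbers $\mu_n$ satisfy $\mu_n\to\infty$ and $\mu_n/\mu_{h_n}\to0$.

\medskip
For $0<\epsilon\le1$, let $\Phi^\epsilon$ be the growth function of $(G_{\epsilon\mu_n}u_n,\epsilon\mu_n)$. We define
\[
N_\epsilon=\{(t,x)\in\R\times X:\Phi^\epsilon(t,x)<0\},\qquad N=\bigcup_\epsilon N_\epsilon,\qquad F=(\R\times X)\setminus N.
\]
The sets $N_\epsilon$ are open. They increase as $\epsilon$ decreases: for $\epsilon'<\epsilon$ we have $G_{\epsilon'\mu_n}=G_\gamma G_{\epsilon\mu_n}$, with $\gamma$ a fixed multiple of $\mu_n$, and \eqref{split} applies. Hence every compact subset of $N$ lies in a single $N_\epsilon$. Put
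\[
\delta(t,x)=\inf\{|t-t'|:(t',x)\in F\}\in[0,\infty].
\]

\begin{lemma}\label{diag}
Assume A4 and let $(t_0,x_0)\in F$. There is a growth function $\Phi$ such that
\[
\Phi(t_0,x_0)=0,\qquad\Phi(t+is,x)\le\tfrac12\big(s^2-\delta(t,x)^2\big)\quad\text{on }\C\times X.
\]
\end{lemma}

\begin{proof}
For every integer $m\ge1$ we have $\Phi^{1/m}(t_0,x_0)\ge0$. So there are increasing indices $n_m$ and points $z_m$ with $|z_m-t_0|<1/m$ such that $\tau_m=\mu_{n_m}/m\ge m$ and
\[
\|G_{\tau_m}u_{n_m}(z_m)\|_{B(x_0,1/m)}>e^{-\tau_m/m}.
\]
Let $\Phi$ be the growth function of $(G_{\tau_m}u_{n_m},\tau_m)$. Then $\Phi(t_0,x_0)\ge0$. Also $\Phi\le s^2/2$, by \eqref{split} with $\delta=0$.

Let $0<\delta<\delta(t,x)$. The segment $[t-\delta,t+\delta]\times\{x\}$ lies in some $N_\epsilon$. Hence there are a neighbourhood $O$ of $x$ and $c>0$ such that $\|G_{\epsilon\mu_n}u_n(t')\|_O\le e^{-c\mu_n}$ for $t'$ near $[t-\delta,t+\delta]$ and large $n$. Write $G_{\tau_m}=G_{\gamma_m}G_{\epsilon\mu_{n_m}}$. Since $\gamma_m/\tau_m\to1$ and $\mu_{n_m}/\tau_m\to\infty$, estimate \eqref{split} gives $\Phi(t+is,x)\le(s^2-\delta^2)/2$.
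\end{proof}

\begin{proposition}\label{local}
Assume A4. Let $(t_0,x_0)\in F$, and let $\theta$ be smooth near $x_0$ and admissible at $x_0$.

(a) If $\theta(x_0)=t_0$ and $F\subset\{t\le\theta(x)\}$ near $(t_0,x_0)$, then $|\nabla\theta(x_0)|_g=1$. The same holds with $t,t_0$ replaced by $-t,-t_0$ in these two conditions.

(b) If $\theta(x_0)=0$ and $F\subset\{\theta(x)\ge0\}$ near $(t_0,x_0)$, then $\nabla\theta(x_0)=0$.
\end{proposition}

\begin{proof}
Extend $\theta$ smoothly to $X$ and take $\Phi$ from Lemma \ref{diag}.

(a) There is $r_0>0$ such that $\delta(t,x)\ge(t-\theta(x))_+$ for $|t-t_0|<2r_0$ and $x$ near $x_0$. Consider the subharmonic function
\[
f(z)=\Phi(t_0+z,x_0)+\tfrac12\Re z^2,\qquad|z|<2r_0.
\]
It satisfies $f(0)=0$, $f\le t^2/2$ for $t\le0$, and $f\le0$ for $t\ge0$.

We claim that $f=0$ on the open right half-disc. Otherwise $f<0$ there, by the strong maximum principle. In the right half-disc of radius $r_0$, we can then bound $f$ above by a negative multiple of the harmonic measure of the arc $\{|z|=r_0,\ |\arg z|\le\pi/4\}$. By Hopf's lemma, $f(z)\le-ct$ for $t\ge0$ and $z$ near $0$, with $c>0$. The mean of $f$ over a small circle $|z|=r$ is then at most $-cr/\pi+r^2/2<0$. This contradicts $f(0)=0$ and proves the claim.

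Take $z_0=t_0+r_0$ and $\varphi_0=-\frac12\Re(z-\theta(x))^2$. We have shown that $\Phi\le\varphi_0$ near $(z_0,x_0)$, with equality at that point. There $\nabla_x\varphi_0=r_0\nabla\theta$. Lemma \ref{contact} with $\alpha=1$ gives $r_0=r_0|\nabla\theta(x_0)|_g^2$. The second assertion follows by considering $u_n(-t)$.

(b) Take $z_0=t_0$ and $\varphi_0=(1+t-t_0)\theta(x)$. For $\eta>0$, the function $\eta\Phi$ is also a growth function, obtained by replacing $\tau_m$ with $\tau_m/\eta$. We claim that
\[
\eta\Phi\le\varphi_0+\eta|z-z_0|^2
\]
in a neighbourhood of $(z_0,x_0)$ which depends on $\eta$. Where $\theta\ge0$, this follows from $\Phi\le s^2/2$. Where $\theta<0$, it follows because $\delta(t,x)$ has a positive lower bound and $\varphi_0$ tends to zero at $(z_0,x_0)$. Equality holds at $(z_0,x_0)$. Lemma \ref{contact} with $\alpha=0$ gives $|\nabla\theta(x_0)|_g^2=0$.
\end{proof}

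\begin{proposition}\label{cone}
Assume A4. If $(-T,T)\times\omega\subset N$, then
\[
\{(t,x):|t|+\dist_g(x,\omega)<T\}\subset N.
\]
\end{proposition}

\begin{proof}
\emph{Step 1. A small cone.}
Fix $k>1$. For $x_*$ in the interior of $X$, let $\ell(x)$ be the length of $x-x_*$ in the constant metric $g(x_*)$. If $r$ is small, depending only on $k$ and $g$, then $k|\nabla\ell|_g>1$ for $0<\ell\le r$. At boundary points, convexity of $X$ and the Lipschitz bound on $g$ give
\[
\ell\,\rho^{-1}a\nabla\ell\cdot\nu=(x-x_*)\cdot\nu+O(\ell^2)\ge\dist(x_*,\p X)-C_0\ell^2,
\]
with the Euclidean distance on the right. We assume that $\dist(x_*,\p X)>C_0r^2$. Then $\ell$ is admissible wherever $0<\ell<r$. We claim that
\begin{equation}\label{step}
[t_1-b,t_1+b]\times\{x_*\}\subset N,\quad\ell(x)<\min(r,b/k)\quad\Longrightarrow\quad(t_1,x)\in N.
\end{equation}

To simplify the notation take $t_1=0$. Define
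\[
R(t)=\min\big(\{r\}\cup\{\ell(x):(t,x)\in F,\ \ell(x)\le r\}\big).
\]
This function is lower semicontinuous, and positive near $[-b,b]$. Suppose that $R(0)<\min(r,b/k)$. Put $q(t)=k^{-1}\sqrt{t^2+\epsilon^2}$, with $\epsilon>0$ so small that $R(0)+q(0)<\min(r,b/k)$.

For small $|\sigma|$, minimize $R(t)+q(t-\sigma)$ over $|t-\sigma|\le b$. Comparison with $t=0$ shows that a minimum point $t_\sigma$ is interior and satisfies $R(t_\sigma)<r$. Choose $x_\sigma$ with $(t_\sigma,x_\sigma)\in F$ and $\ell(x_\sigma)=R(t_\sigma)$. Near this point,
\[
F\subset\{\ell(x)+q(t-\sigma)\ge\ell(x_\sigma)+q(t_\sigma-\sigma)\}.
\]
If $t_\sigma\ne\sigma$, the set on the right is locally of the form $\{\pm t\le\theta(x)\}$. Here $\nabla\theta=\nabla\ell/|q'|$ and $|q'|<1/k$, so $\theta$ is admissible and $|\nabla\theta|_g>1$. This contradicts Proposition \ref{local}(a).

Hence $t_\sigma=\sigma$ for all small $\sigma$. It follows that
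\[
R(t)\ge R(\sigma)-\frac{(t-\sigma)^2}{2k\epsilon}
\]
for all $t,\sigma$ near $0$. Exchanging $t$ and $\sigma$, we see that $R$ is constant near $0$. This contradicts Proposition \ref{local}(b) with $\theta=\ell-R(0)$, and \eqref{step} follows.

\emph{Step 2. Iteration.}
Let $x$ be an interior point with $|t|+\dist_g(x,\omega)<T$. Join $\omega$ to $x$ by a polygonal path of length less than $T-|t|$. By convexity we can take the path in the interior of $X$. Choose $k$ close to one, subdivide the path finely, and apply \eqref{step} to consecutive points. Each step shortens the time interval at both ends by $k$ times the length of the step in the frozen metric. The sum of these lengths tends to the length of the path as the subdivision is refined. Thus $(t,x)\in N$.

If $x\in\p X$, take $x_*$ on the segment from $x$ to a fixed interior point, at a small distance $r_1$ from $x$. Then $\dist(x_*,\p X)\ge cr_1$. One more application of \eqref{step}, with $r$ a fixed multiple of $r_1$, completes the proof.
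\end{proof}

\subsection{Proof of Theorem \ref{main}}

It is enough to find an integer $n$ such that, for every $h$ and every solution,
\begin{equation}\label{claim}
E_0(\Pi_{\mu/n}u)\le e^\mu\|u\|_{\rm obs}+e^{-\mu/n}E_0(u)\qquad\text{whenever }n^2\le\mu\le\mu_h/n.
\end{equation}
Indeed, after renaming $\mu/n$ as $\mu$, this is \eqref{mainest} with $\kappa=n$ in the range $n\le\mu\le\mu_h/n^2$. For small $h$, the range $1\le\mu\le n$ follows from the case $\mu=n$, with $C=e^{n^2}$.

Suppose that there is no such $n$. Then there are $h_n,\mu_n,u_n$ satisfying A4 and
\begin{equation}\label{bad}
\|u_n\|_{\rm obs}\le e^{-\mu_n},\qquad E_0(\Pi_{\mu_n/n}u_n)>e^{-\mu_n/n}.
\end{equation}
The first inequality and \eqref{split} show that $(-T,T)\times\omega\subset N_1$. By Proposition \ref{cone} and A3, the compact set $\{0\}\times X$ lies in $N$, and therefore in some $N_\epsilon$.

By \eqref{small}, the function $G_{\epsilon\mu_n}u_n$ and its derivative have norm at most $e^{-c\mu_n}$ at $z=0$, for some $c>0$ and all large $n$. Formula \eqref{func} now gives
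\[
E_0(\Pi_{\mu_n/n}u_n)\le2\exp\Big(\frac{\mu_n}{2\epsilon n^2}-c\mu_n\Big).
\]
For large $n$ this contradicts \eqref{bad}. \qed

\subsection{Proof of Theorem \ref{log}}

We have $E_0(u-\Pi_\mu u)\le E_1(u)/\mu$ and $E_0(u)\le E_1(u)$. Theorem \ref{main} therefore implies
\[
E_0(u)\le Ce^{\kappa\mu}\|u\|_{\rm obs}+\frac2\mu E_1(u),\qquad1\le\mu\le c\mu_h.
\]
Let $Q=E_1(u)/\|u\|_{\rm obs}\in(0,\infty]$. If $\ln Q<2\kappa$, then \eqref{logest} follows from $E_0(u)\le E_1(u)$. Otherwise take $\mu=\min\big(c\mu_h,(2\kappa)^{-1}\ln Q\big)$. The first term on the right is then at most $CQ^{-1/2}E_1(u)$, and \eqref{logest} follows. \qed

\section{Applications}\label{sec3}

\subsection{Observability and the cost of numerical controls}

If $u=\Pi_\mu u$, the last term in \eqref{mainest} can be absorbed.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, let $1\le\mu\le c\mu_h$. Every solution with $u=\Pi_\mu u$ satisfies $E_0(u)\le Ce^{\kappa\mu}\|u\|_{\rm obs}$.
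\end{corollary}

Next we consider the controlled system
\[
y''+A_hy=Q_h(1_\omega f),\qquad-T<t<T.
\]
Here $Q_h$ is the identity under A1 and the orthogonal projection on $V_h$ under A2.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, let $1\le\mu\le c\mu_h$. For any data at $t=-T$ there is a control $f$ such that
\[
\|f\|_{\rm obs}\le Ce^{\kappa\mu}E_1(y;-T),\qquad E_0(y;T)\le\frac C\mu E_1(y;-T).
\]
If the data lie in the range of $\Pi_\mu$, one can achieve $E_1(y;T)\le Ce^{-\mu}E_1(y;-T)$ with the same bound on $f$.
\end{corollary}

The last bound concerns the whole discrete energy, including the high frequencies excited by the control.

\begin{proof}
For a solution $u$ of \eqref{dwave} put $W(t)=\langle y',u\rangle-\langle y,u'\rangle$, so that $W'=\langle1_\omega f,u\rangle$. The norms $E_1$ and $E_0$ are dual under this pairing. For solutions of \eqref{dwave}, the norms $E_j(u;t)$ with $|t|\le T$ are equivalent, uniformly in $h$.

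Let the data lie in the range of $\Pi_\mu$, with $E_1(y;-T)=1$. By \eqref{mainest},
\[
|W(-T)|\le CE_0(\Pi_\mu u)\le Ce^{\kappa\mu}\|u\|_{\rm obs}+Ce^{-\mu}E_0(u).
\]
The Hahn--Banach theorem gives $f$ with $\|f\|_{\rm obs}\le Ce^{\kappa\mu}$ such that
\[
\Big|W(-T)+\int_{-T}^T\langle1_\omega f,u\rangle\,dt\Big|\le Ce^{-\mu}E_0(u)\quad\text{for all }u.
\]
With this control the left side is $|W(T)|$, which proves the last assertion. For general data, control the part in the range of $\Pi_\mu$ and let the remainder evolve freely.
\end{proof}

\subsection{The leapfrog scheme}

Let the time step $k$ satisfy $k\le h$ and the stability condition $k^2\|A_h\|\le2$. We consider
\begin{equation}\label{leap}
u^{j+1}-2u^j+u^{j-1}+k^2A_hu^j=0,\qquad j\in\Z.
\end{equation}

\begin{theorem}
Theorems \ref{main} and \ref{log} hold for \eqref{leap}, uniformly in $h$ and $k$. The norms $E_0,E_1$ are computed on the pair $\big(u^0,(u^1-u^{-1})/2k\big)$, and $\|u\|_{\rm obs}^2$ is replaced by $k\sum_{|jk|<T}\|u^j\|_\omega^2$.
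\end{theorem}

\begin{proof}
Let $u$ solve \eqref{dwave} with this pair as initial data. In the proof of Theorem \ref{main}, the observation was used only to show that $(-T,T)\times\omega\subset N_1$. So it suffices to prove this inclusion when $E_0(u)=1$ and the discrete observation is at most $e^{-\tau}$. Here $\tau=\mu_n\to\infty$ and $k\tau\to0$.

The stability condition gives $\|u^j\|\le C(1+|jk|)$. Put $\lambda=(2/k)\sin(k\xi/2)$ and
\[
m(\xi)=e^{-\lambda^2/2\tau}\big(\cos(z\lambda)+i\sin(z\lambda)\cos(k\xi/2)\big)=\sum_jm_je^{ijk\xi}.
\]
This function is entire and $2\pi/k$-periodic. We have
\[
G_\tau u(z)=\sum_jm_ju^j.
\]
Indeed, by \eqref{func} this holds for the sequences $e^{ijk\xi}w$ with $A_hw=\lambda^2w$. It holds for $jkw$ with $A_hw=0$ because $m'(0)=iz$. These sequences span the solutions of \eqref{leap}.

Fix $\delta\ge0$. For $|\Re\xi|\le\pi/k$ and $|\Im\xi|=\delta\tau$ we have $|\Im\lambda|\le\delta\tau(1+o(1))$ and $|\Re\lambda|\ge2|\Re\xi|/\pi$. Shifting the contour in the integral which defines $m_j$, we obtain
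\[
|m_j|\le Ck\sqrt\tau\,\exp\Big(\tau\big(s^2+\tfrac12\delta^2+\delta(|t|-|jk|)+o(1)\big)\Big),
\]
uniformly in $j$ and locally uniformly in $z$. Let $z$ be close to $t_0\in(-T,T)$. Use this bound with $\delta=0$ for $|jk|<T$, and with $\delta=T-|t_0|$ for the other $j$. It follows that $\|G_\tau u(z)\|_\omega\le e^{-c\tau}$ for some $c>0$, as required.
\end{proof}

\begin{remark}\label{opt}
1. Under A1 the order of $\mu_h$ cannot be improved. The example is due to Kavian; see \cite{Z2,BHL}. For the five-point Laplacian, the function $w(ih,jh)=(-1)^i\delta_{ij}$ is an eigenfunction with eigenvalue $4/h^2$. If $\omega$ avoids the diagonal, then $u=\cos(2t/h)w$ has zero observation, and $E_0(u)/E_1(u)\sim h/2$.

2. Estimate \eqref{logest} fails for $T<L$. By finite propagation speed, there is a nonzero finite energy solution of \eqref{wave} which vanishes on $(-T,T)\times\omega$. Its standard discrete approximations have bounded $E_1$, have $E_0$ bounded below, and have observations tending to zero.

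3. Letting $h\to0$, a better modulus than the logarithm in \eqref{logest} would give the same modulus for \eqref{wave}. In general this is impossible when a ray avoids $\overline\omega$; see \cite{Le,LL}.
\end{remark}

\section{Appendix}

\subsection{A: The conjugated spatial operator}

As above, $\cA=A_h$ under A1, and $\cA=A$ on $H^2\cap H^1_0(\Omega)$ under A2. Put
\[
\|w\|_{1,\tau}=\|\nabla w\|+\tau\|w\|.
\]
Under A1, $\nabla w$ stands for the differences $D_ew=(S_ew-w)/h$, $e\in\cE$.

\begin{lemma}\label{skew}
Let $\varphi,\theta,\chi$ be real and $m$ complex, all in a bounded subset of $C^3(X)$. Let $\tau\ge1$ and $\tau h\le1$. Put $P=\cA_\varphi+\tau^2m$ and $K=\frac12(\cA_\varphi-\cA_{-\varphi})$. The following estimates hold with uniform constants.

(a) $\|w\|_{1,\tau}\le C(\tau^{-1}\|Pw\|+\tau\|w\|)$ and $\|[P,\chi]w\|\le C\|w\|_{1,\tau}$.

(b) If $a\nabla\varphi\cdot\nu\ge0$ on $\p X\cap\operatorname{supp}w$, then
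\[
\|(K+i\tau^2\Im m)w\|\le C\big(\|Pw\|+\tau^{3/2}\|w\|\big).
\]

(c) $\|[\theta,K]w-2\tau(\nabla\varphi,\nabla\theta)_g\,w\|\le C\tau h\|w\|_{1,\tau}$.
\end{lemma}

\begin{proof}
For (b) we shall find operators $S'$ and $M'$ such that
\begin{gather}
\|(P-S'-M')w\|+\|(K+i\tau^2\Im m-M')w\|\le C\|w\|_{1,\tau},\label{approx}\\
\Re\langle S'w,M'w\rangle\ge-C\tau\|w\|_{1,\tau}^2.\label{cross}
\end{gather}
Then $\|M'w\|^2\le\|(S'+M')w\|^2+C\tau\|w\|_{1,\tau}^2$, and (b) follows from (a).

\emph{The differential operator.}
Let $Y$ be the Lipschitz vector field $\rho^{-1}a\nabla\varphi$. We have
\[
\cA_\varphi=A+K-\tau^2|\nabla\varphi|_g^2,\qquad K=-2\tau Y\cdot\nabla+\tau(A\varphi),
\]
where $A\varphi$ is a bounded function. The first part of (a) follows by considering $\Re\langle Pw,w\rangle$. The second part is immediate, and the left side of (c) is zero.

Take
\[
S'=A+\tau^2(\Re m-|\nabla\varphi|_g^2),\qquad M'=-2\tau Y\cdot\nabla+i\tau^2\Im m.
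\]
Then \eqref{approx} holds. Rellich's identity for $w\in H^2\cap H^1_0$ gives
\[
\Re\langle Aw,-2\tau Y\cdot\nabla w\rangle=\tau\int_{\p X}(Y\cdot\nu)\,a\nabla w\cdot\nabla\bar w\,dS+O(\tau\|\nabla w\|^2),
\]
and the boundary term is nonnegative. After at most one integration by parts, the other terms of $\Re\langle S'w,M'w\rangle$ are $O(\tau^2\|\nabla w\|\|w\|+\tau^3\|w\|^2)$. This proves \eqref{cross}.

\emph{The difference operator.}
Here $\cA_\varphi=A_h-W+K$, with
\[
W=\tau^2\sum_{e\in\pm\cE}\alpha_eS_e,\qquad K=-\frac\tau h\sum_{e\in\pm\cE}\beta_eS_e,
\]
\[
\alpha_e=\frac{a_e(x+he/2)}{\rho}\,\frac{\cosh(\tau hD_e\varphi)-1}{(\tau h)^2},\qquad
\beta_e=\frac{a_e(x+he/2)}{\rho}\,\frac{\sinh(\tau hD_e\varphi)}{\tau h}.
\]
For $\tau h\le1$ these coefficients are uniformly bounded and uniformly Lipschitz. They satisfy
\[
\alpha_{-e}=\alpha_e+O(h),\qquad\beta_{-e}=-\beta_e+O(h),\qquad\beta_e=\rho^{-1}a_e\,e\cdot\nabla\varphi+O(\tau h).
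\]
The operator $K$ is skew-symmetric and $\|W\|\le C\tau^2$. Also $\langle A_hw,w\rangle\ge c\|\nabla w\|^2$, since each $D_e$ is a finite sum of translates of the $\pm D_{e_j}$. This gives the first part of (a). Part (c) follows from
\[
[\theta,K]=\tau\sum_{e\in\pm\cE}\beta_e(D_e\theta)S_e,\qquad S_e=1+hD_e.
\]

Let $(\cdot,\cdot)$ be the scalar product without the weight $\rho$, and let $\dagger$ denote the corresponding adjoint. Then \eqref{approx} holds for
\begin{align*}
S'&=\sum_{e\in\cE}\Big(\frac{a_e}\rho D_e^\dagger D_e-\alpha_e\tau^2(S_e+S_{-e})\Big)+\tau^2\Re m,\\
M'&=-\sum_{e\in\cE}\beta_e\frac\tau h(S_e-S_{-e})+i\tau^2\Im m.
\end{align*}
The commutator of each term with $\chi$, applied to $w$, is $O(\|w\|_{1,\tau})$. Together with \eqref{approx}, this gives the second part of (a).

The product $\langle S'w,M'w\rangle$ is a finite sum of terms $(fp_0w,q_0w)$, where $f$ is real, bounded and uniformly Lipschitz, and
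\[
p_0\in\{D_e^\dagger D_e,\ \tau^2(S_e+S_{-e}),\ \tau^2\},\qquad q_0\in\{\tau h^{-1}(S_{e'}-S_{-e'}),\ i\tau^2\}.
\]
The operator $q_0$ is skew-symmetric and commutes with translations. Moreover, $\|q_0w\|\le C\tau\|w\|_{1,\tau}$ and $\|[f,q_0]\|\le C\tau$. For $p_0=D_e^\dagger D_e$, summation by parts gives
\[
\Re(fp_0w,q_0w)=\tfrac12\big(D_ew,[S_ef,q_0]D_ew\big)+\Re\big(D_ew,(D_ef)q_0w\big)=O(\tau\|w\|_{1,\tau}^2),
\]
where $S_ef$ acts by multiplication. For the other choices of $p_0$ we have $\|[f,p_0]\|\le C\tau$ and $\|[f,p_0q_0]\|\le C\tau^3$, and $p_0q_0$ is skew-symmetric. Hence
\[
\Re(fp_0w,q_0w)=\tfrac12\big(w,[f,p_0q_0]w\big)+\Re\big(w,[p_0,f]q_0w\big)=O(\tau\|w\|_{1,\tau}^2).
\]
This proves \eqref{cross}.
\end{proof}

\subsection{B: A weighted finite element estimate}

The next proof combines the superapproximation argument of \cite{NS} with the Aubin--Nitsche duality argument. It uses two standard facts. First, $\|u\|_{H^2}\le C\|Au\|$ for the Dirichlet problem with Lipschitz coefficients on a convex domain \cite[Theorem 3.2.1.2]{G}. Second, there is an interpolation operator $J_h:H^1_0(\Omega)\to V_h$ such that, on every element $\Delta$,
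\[
\|u-J_hu\|_{L^2(\Delta)}+h\|\nabla(u-J_hu)\|_{L^2(\Delta)}\le Ch^2\|\nabla^2u\|_{L^2(\Delta')},
\]
where $\Delta'$ is the union of the elements meeting $\Delta$ \cite{SZ}.

\begin{lemma}\label{fem}
Assume A2. Let $\psi$ range over a bounded set of real functions in $C^{p+1}(X)$, and put $\varrho=e^{\tau\psi}$. There are $\Lambda,c,C>0$ with the following property. Let $1\le\tau\le c/h$ and $f\in L^2(\Omega)$. Let $u=(A+\Lambda\tau^2)^{-1}f$, and let $u_h\in V_h$ be its Galerkin approximation. Then
\[
\|\varrho u\|\le C\tau^{-2}\|\varrho f\|,\qquad\|\varrho(u-u_h)\|\le Ch^2\|\varrho f\|.
\]
\end{lemma}

\begin{proof}
Let $b$ be the sesquilinear form of $A+\Lambda\tau^2$, and put $[w]_\varrho=\|\varrho\nabla w\|+\tau\|\varrho w\|$. For a large fixed $\Lambda$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{coer}
\Re b(w,\varrho^2w)\ge c[w]_\varrho^2,\qquad|b(w,w')|\le C[w]_\varrho[w']_{1/\varrho}.
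\end{equation}
Hence $\tau[u]_\varrho\le C\|\varrho f\|$, which contains the first assertion. The $H^2$ estimate applied to $\varrho u$ then gives $\|\varrho\nabla^2u\|\le C\|\varrho f\|$. Since $\tau h\le1$, the weight varies by a bounded factor on each $\Delta'$. Therefore
\[
[u-J_hu]_\varrho\le Ch\|\varrho f\|.
\]

Let $I_h$ be the nodal interpolation and let $w\in V_h$. On each element, every nonzero term in the Leibniz expansion of $\nabla^{p+1}(\varrho^2w)$ has at least one derivative on $\varrho^2$. The local interpolation and inverse inequalities thus give
\[
[\varrho^2w-I_h(\varrho^2w)]_{1/\varrho}\le C\tau h\,[w]_\varrho.
\]
If $\tau h$ is small, \eqref{coer} implies
\[
[w]_\varrho^2\le C|b(w,I_h(\varrho^2w))|,\qquad[I_h(\varrho^2w)]_{1/\varrho}\le C[w]_\varrho.
\]
Take $w=u_h-J_hu$. By Galerkin orthogonality,
\begin{equation}\label{energy}
[u-u_h]_\varrho\le C[u-J_hu]_\varrho\le Ch\|\varrho f\|.
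\end{equation}

Finally, let $y=(A+\Lambda\tau^2)^{-1}\varrho^2(u-u_h)$, and let $y_h$ be its Galerkin approximation. We apply \eqref{energy} to $u$ with the weight $\varrho$, and to $y$ with the weight $1/\varrho$. This gives
\[
\|\varrho(u-u_h)\|^2=b(u-u_h,y-y_h)\le Ch^2\|\varrho f\|\,\|\varrho(u-u_h)\|,
\]
which is the second assertion.
\end{proof}

\end{document}
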